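\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newcommand{\IZ}{\mathbb{Z}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\IT}{\mathbb{T}}
\newcommand{\IE}{\mathbb{E}}
\newcommand{\IP}{\mathbb{P}}
\newcommand{\IL}{\mathbb{L}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\dd}{\mathrm{d}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{rem}{Remark}
\newtheorem{assu}{Assumption}

\title{Sampling metastable steady states with non-conservative forces:\\ a polynomial algorithm and an exponential lower bound}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the cost of sampling the invariant measure of a metastable overdamped Langevin dynamics, when the force is not a gradient and a good reaction coordinate is known. We first prove that, if the other variables relax faster than a threshold which depends neither on the temperature nor on their number, then the steady state can be sampled, and its free energy computed, at a cost which is polynomial in the inverse temperature $\beta$, the dimension and the inverse accuracy. No assumption is made on the attractors or on the barriers between them. We then show that, when the relaxation rate is a small constant, every algorithm needs $e^{c\beta}$ evaluations of the force, even for a scalar reaction coordinate weakly coupled to Gaussian variables. The problem thus has a computational threshold, which does not exist for conservative forces.
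\end{abstract}

\section{Introduction}

Sections~\ref{ss:setting} and~\ref{ss:meta} introduce the dynamics and recall how a reaction coordinate removes metastability for conservative forces. Section~\ref{ss:noncons} describes what is known for other forces, and the question we address.

\subsection{Setting}\label{ss:setting}

Let $\mathcal D=\IT^m\times\IR^d$, where $\IT^m=\IR^m/\IZ^m$ and $m,d\ge1$, and set $n=m+d$. We consider the overdamped Langevin dynamics at inverse temperature $\beta\geq1$,
\begin{equation}\label{eq:sde}
\left\{\begin{array}{rcl}
\dd X_t&=&\F_1(X_t,Y_t)\,\dd t+\sqrt{2\beta^{-1}}\,\dd W^1_t\\[2pt]
\dd Y_t&=&\F_2(X_t,Y_t)\,\dd t+\sqrt{2\beta^{-1}}\,\dd W^2_t,
\end{array}\right.
\end{equation}
where $W=(W^1,W^2)$ is a standard Brownian motion in $\IR^m\times\IR^d$. We write $Z_t=(X_t,Y_t)$ and $\F=(\F_1,\F_2)$. Under the assumptions below the process has a unique invariant probability measure $\mu_\F$, its \emph{steady state}. The force is \emph{conservative} if $\F=-\nabla V$, in which case $\mu_\F\propto e^{-\beta V}$.

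\subsection{Metastability, reaction coordinate and free energy}\label{ss:meta}

When the flow of $\F$ has several attractors, the process typically needs a time of order $e^{c\beta}$ to go from one to another \cite{FW}, which rules out direct simulation. The dimension $n$ is usually too large for the Fokker--Planck equation to be solved on a grid. One therefore looks for a \emph{reaction coordinate}, namely a few variables which carry all the metastability. Here it is $\xi(x,y)=x$, so that $m$ is small and $d$ is large. Denoting by $\varrho$ the density of the image of $\mu_\F$ by $\xi$, the \emph{free energy} is
\[
H_\F=-\beta^{-1}\ln\varrho .
\]

For a conservative force, the conditional law of $y$ given $x$ is invariant for the dynamics with $x$ frozen, and $\nabla H_\F(x)$ is the average of $\nabla_xV$ under this law. Besides, adding to $V$ a function of $x$ changes the steady state by an explicit factor. Thermodynamic integration, umbrella sampling and the Adaptive Biasing Force (ABF) method \cite{DP,HC} rest on these facts, see \cite{LRSbook}. They are efficient as soon as the conditional laws are easy to sample, whatever the barriers of $H_\F$. We refer to \cite{LRS} for the ABF method, and to \cite{LSW} for recent complexity bounds on umbrella sampling, which are polynomial for fixed $m$.

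\subsection{The non-conservative case}\label{ss:noncons}

Non-conservative forces appear in driven systems, and whenever a gradient is computed approximately. None of the facts above then holds, and $\mu_\F$ is not known, even up to a constant. The resulting lack of variance reduction methods is a well-known difficulty, see \cite[Section~5]{LS}.

Leli\`evre, Maurin and Monmarch\'e \cite{LMM} proved that, for such forces, the ABF method still flattens the histogram of $\xi$ and has a stationary state, which attracts exponentially fast under a weak coupling condition. They also pointed out \cite[Remark~2]{LMM} that the free energy computed in this way has no reason to be $H_\F$. Other methods do target $\mu_\F$, among them nonequilibrium umbrella sampling \cite{WBD,DMTVW} and the weighted ensemble method \cite{AZ}. Their analysis concerns fixed-point iterations which correspond to infinitely many replicas \cite{EM,EVK}, or variance formulas \cite{AZ}, and does not give a total cost polynomial in $\beta$ and $n$. Effective dynamics for $X$ \cite{LLS,HNS} are accurate on finite time intervals when the separation of time scales is large. They are not designed to give $H_\F$ up to $o(\beta^{-1})$, which is the accuracy needed to weigh the metastable states against each other.

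This leaves the following question. \emph{Is a good reaction coordinate enough to sample a metastable steady state at polynomial cost, when the force is not conservative?} We show that the answer is positive when the separation of time scales exceeds a constant independent of $\beta$ and $n$. We also show that it is negative without such a separation, even under the weak coupling condition of \cite{LMM}. To our knowledge, neither a polynomial algorithm nor a lower bound of this kind was known.

\medskip
\noindent\textbf{Outline of this paper.} The results are stated in Section~\ref{s:main}. Section~\ref{s:chain} replaces the diffusion by a Markov chain. Section~\ref{s:path} studies the free energy of a trajectory of the reaction coordinate. Section~\ref{s:steady} builds the algorithm, and Section~\ref{s:lower} proves the lower bound.

\section{Main results}\label{s:main}

\subsection{Admissible forces and cost of an algorithm}

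Derivatives are measured in the operator norm of multilinear maps between Euclidean spaces, and $\|\nu-\nu'\|_{TV}=\sup_A|\nu(A)-\nu'(A)|$. Let $L,\kappa>0$ and $\Lambda\geq1$.

\begin{assu}\label{A}
The force $\F$ is of class $\mathcal C^3$ and, everywhere on $\mathcal D$:
\begin{itemize}
\item[(i)] $|\F_1|$, $\|\nabla\F_1\|$, $\|\nabla_x\F_2\|$, $\|\nabla^2\F\|$ and $\|\nabla^3\F\|$ are at most $L$;
\item[(ii)] $v\cdot(\nabla_y\F_2)v\le-\kappa|v|^2$ for all $v\in\IR^d$;
\item[(iii)] $\|\nabla_y\F_2\|\le\Lambda$ and $|\F_2(x,0)|\le\Lambda$.
\end{itemize}
\end{assu}

Point (ii) says that $\xi$ is a good reaction coordinate: with $x$ frozen, $y$ relaxes at rate $\kappa$ at every temperature. It also makes $|y|^2$ a Lyapunov function, so that $\mu_\F$ exists and is unique. Nothing is assumed on the motion of $x$, which may have degenerate equilibria, cycles or chaotic attractors.

An algorithm knows the parameters and has access to $\F$ through pointwise evaluations. Its \emph{cost} is the number of these evaluations, of elementary operations on real numbers (including $\exp$ and $\ln$), and of uniform or Gaussian random numbers drawn.

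\subsection{Precise statements of the results}

\begin{theo}\label{T1}
There is a numerical constant $C$ with the following property. For all $m\ge1$ and $L>0$, there exist $\kappa_0$ and $C_*$, depending only on $m$ and $L$, and a randomized algorithm which, given $\beta\ge1$, $\varepsilon\in(0,1/2]$ and any force satisfying Assumption~\ref{A} with $\kappa\geq\kappa_0$, has cost at most
\[
C_*\big((\beta/\varepsilon)^m\,n\,\Lambda\big)^{C}
\]
and returns:
\begin{itemize}
\item[(i)] a point $\hat Z\in\mathcal D$ such that $\|\mathrm{Law}(\hat Z)-\mu_\F\|_{TV}\le\varepsilon$;
\item[(ii)] a piecewise constant function $\hat H$ such that $\|\hat H-H_\F\|_\infty\le\varepsilon/\beta$ with probability at least $1-\varepsilon$.
\end{itemize}
\end{theo}

Point (ii) gives $\varrho$ with a small relative error everywhere, including where it is exponentially small. The proof is completed in Section~\ref{ss:proofT1}. The next result, proved in Section~\ref{s:lower}, shows that the condition on $\kappa$ cannot be removed.

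\begin{theo}\label{T2}
Let $m\geq1$, $L>0$ and $\vartheta\in(0,1]$. There exists $\kappa_1>0$ such that, for every $\kappa\in(0,\kappa_1]$, the following holds for some $c>0$, all large $\beta$ and $d=\lceil\beta\rceil$. Consider the smooth forces which satisfy Assumption~\ref{A} with $\Lambda=1$, and
\[
\F_2(x,y)=-\kappa y,\qquad\|\nabla_y\F_1\|\le\vartheta\kappa .
\]
Take any randomized algorithm which evaluates $\F$ and its derivatives at no more than $e^{c\beta}$ points, with no limit on its other operations.
\begin{itemize}
\item[(i)] If it returns a point $\hat Z$, then $\|\mathrm{Law}(\hat Z)-\mu_\F\|_{TV}\ge1/3$ for one of these forces.
\item[(ii)] If it returns a function $\hat H$, then $\IP(\|\hat H-H_\F\|_\infty\ge c)\ge1/3$ for one of these forces.
\end{itemize}
\end{theo}

The class of forces in Assumption~\ref{A} shrinks as $\kappa$ grows, so the two theorems immediately give a threshold.

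\begin{cor}
For all $m$ and $L$, there exists $\kappa_c\in(0,\infty)$ such that, under Assumption~\ref{A}, the measure $\mu_\F$ can be sampled to accuracy $\varepsilon$ at a cost polynomial in $\beta,n,\Lambda,1/\varepsilon$ if $\kappa>\kappa_c$, and cannot if $\kappa<\kappa_c$.
\end{cor}

\begin{rem}
For conservative forces there is no such threshold. For every $\kappa>0$ the conditional laws are strongly log-concave, and thermodynamic integration on a grid of $\IT^m$ has polynomial cost.
\end{rem}

\begin{rem}
The weak coupling condition of \cite[Theorem~3]{LMM}, where $y$ also lies in a torus, is $M\beta<2\rho$. Here $M$ is a Lipschitz constant of $\F_1$, used in the proof with respect to $y$, and $\rho$ is a conditional log-Sobolev constant of the ABF stationary state. For the forces built in Section~\ref{s:lower}, the product of the uniform law and of $\mathcal N(0,(\beta\kappa)^{-1}I_d)$ is stationary for ABF. Thus $\rho=\beta\kappa$, and $M\beta/\rho\le\vartheta$ is as small as we wish. Under this condition, therefore, no modification of ABF can compute $H_\F$ at polynomial cost.
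\end{rem}

\begin{rem}
Theorem~\ref{T1} is a complexity result. The exponent $C$ given by the proof is large, and we do not claim that the algorithm is practical. We do not determine the value of $\kappa_c$.
\end{rem}

Let us describe the proof of Theorem~\ref{T1}. Although $\mu_\F$ is unknown, the law of the noise is explicit, as is exploited in path sampling \cite{CC}. We take as a new reaction coordinate the values of $X$ at $\ell$ successive times, with $\ell$ logarithmic in the parameters. There are then three steps.
\begin{enumerate}
\item Given these values, the noise is strongly log-concave. Their free energy can thus be computed by thermodynamic integration, and its interactions decay exponentially, as in convex lattice models \cite{HS,FS}.
\item A grid in dimension $m\ell$ has superpolynomial size. However, the relevant trajectories almost solve an Euler--Lagrange equation. A weighted contraction argument, of the kind used for inertial manifolds \cite{FST}, shows that polynomially many cells contain them. A random quadrature, in the spirit of \cite{Rust}, then gives an approximation of polynomial rank of the transition kernel, with a small \emph{relative} error.
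\item Relative errors on this kernel have a small effect on its invariant measure, in spite of metastability. For finite chains this is O'Cinneide's theorem \cite{OC}. Its constant is proportional to the number of states, which is too large here, and we prove a substitute.
\end{enumerate}
The proof of Theorem~\ref{T2} combines a ratchet \cite{Mag} with a hidden direction, a usual device in lower bounds for non-log-concave sampling \cite{GLR}.

\section{Reduction to a Markov chain}\label{s:chain}

We fix the parameters in Section~\ref{ss:param}, prove two estimates on the diffusion in Section~\ref{ss:prelim}, and discretize it in Section~\ref{ss:euler}.

\subsection{Parameters and change of scale}\label{ss:param}

In Sections~\ref{s:chain} to~\ref{s:steady}, the constants $C$, $c$ and those implicit in $O(\cdot)$ are numerical, while $C_*$ may depend on $m$ and $L$. They change from line to line. The following parameters depend only on $m$ and $L$, and are chosen in this order:
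\begin{itemize}
\item a large integer $\lambda\ge4$, fixed in Proposition~\ref{P:cover};
\item the constant $C_0\ge1$ of Lemmas~\ref{L:harnack} and~\ref{L:overlap}, and $R=\sqrt{8(24C_0+m)}$;
\item a large power of two $\ell_0$, such that $\theta=L/\ell_0\le1/\lambda$ is small enough for Proposition~\ref{P:path};
\item a small number $\delta_0>0$.
\end{itemize}
We take $\kappa_0=2\ell_0^2\ln(1/\theta)$. Let $N=(\beta/\varepsilon)^mn\Lambda\geq4$, let $\ell$ be the smallest even integer with $\lambda^{-\ell}\le\delta_0N^{-100}$, and set
\begin{equation}\label{eq:param}
\delta=\lambda^{-\ell},\qquad\alpha=e^{-C_0\beta}N^{-2},\qquad\eta=\alpha^2\delta,\qquad\rho=\delta^{-1/10},\qquad M_0=\delta^{-1/8},\qquad T=4\ell+1 .
\end{equation}
Then $N\le\delta^{-1/100}$. Since $\delta_0$ is chosen last, we may assume that $\ell\geq C_*$ and $C_*\ell^{C_*}\le\delta^{-1/100}$ whenever needed. In particular $\ln(1/\eta)\le\delta^{-1/50}$. A cost is called \emph{polynomial} if it is at most $\delta^{-C}$. This is the bound required in Theorem~\ref{T1}.

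The process $\ell_0Z_{t/\ell_0^2}$ solves \eqref{eq:sde} with the same $\beta$ and with the force $\ell_0^{-1}\F(\cdot/\ell_0)$, which is periodic in $x$ for the lattice $\IL=\ell_0\IZ^m$. Except in Lemma~\ref{L:harnack}, we work with this process and keep the same notation. Assumption~\ref{A} then holds with
\begin{equation}\label{eq:scaled}
L\text{ replaced by }\theta,\qquad e^{-\kappa/2}\le\theta,\qquad\text{and the same }\Lambda .
\end{equation}
We denote by $Q_t$ its transition kernel, and set $E=(\IR^m/\IL)\times\{|y|\le2\rho\}$.

For two finite measures, we write $\nu\approx\nu'$ if
\[
\nu(A)\le e^{C\delta}\nu'(A)+C\eta\quad\text{and}\quad\nu'(A)\le e^{C\delta}\nu(A)+C\eta\qquad\text{for all measurable }A .
\]
This relation can be chained a bounded number of times. It is preserved by Markov kernels, and by mixtures of total weight at most $2$.

\subsection{Preliminary estimates for the diffusion}\label{ss:prelim}

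\begin{lem}\label{L:harnack}
In the original variables, $\varrho\ge e^{-C_0\beta}$, and $|\ln\varrho(x)-\ln\varrho(x')|\le C_*(\beta|x-x'|)^{1/2}$ whenever $\beta|x-x'|\le1$.
\end{lem}

\begin{proof}
Testing the stationary Fokker--Planck equation against functions of $x$ shows that $u=\varrho(\cdot/\beta)$ is a weak solution of $\Delta u=\mathrm{div}(bu)$. Here $b$ is a conditional expectation of $\F_1$, so that $|b|\le L$. By the Harnack inequality and the interior Sobolev estimates \cite[Chapter~1]{BKRS}, a nonnegative solution of such an equation on $\IR^m$ satisfies $\sup_Bu+[u]_{\mathcal C^{1/2}(B)}\le C_*\inf_Bu$ on every unit ball $B$. This gives the second bound. The first one follows by chaining balls, since $\max\varrho\ge1$.
\end{proof}

\begin{lem}\label{L:overlap}
For all $z,z'\in E$ and all measurable $A$, one has $Q_T(z,A)+Q_T(z',A^c)\ge e^{-C_0\beta}$. The constant $C_0$ does not depend on $\ell_0$ or $\delta_0$.
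\end{lem}

\begin{proof}
Drive $Z$ and $Z'$, started at $z$ and $z'$, by the same Brownian motion, and add to the drift of $Z'$ the following adapted control $\phi_t$. Until time $3\ell$ it acts only on $X'$. On this interval $\frac{\dd}{\dd t}|Y-Y'|\le-\kappa|Y-Y'|+L\sqrt m$, because $\theta\ell_0=L$. As $e^{-\kappa\ell}\le\delta^2$, we get $|Y-Y'|\le1+L\sqrt m$ on $[\ell,3\ell]$.

On $[0,\ell]$, take $\phi=0$. On $[\ell,\ell+\ell_0^2]$, take $\phi=\F_1(Z)-\F_1(Z')+(X_\ell-X'_\ell)/\ell_0^2$, with lifts such that $|X_\ell-X_\ell'|\le\ell_0\sqrt m$. Then $X'$ reaches $X$, and $\int|\phi|^2\le(2L+\sqrt m)^2$ on this interval. Until time $3\ell$, take $\phi=\F_1(Z)-\F_1(Z')$. Then $X'=X$, the distance $|Y-Y'|$ decays at rate $\kappa\geq1$, and $\int|\phi|^2\le(1+L\sqrt m)^2$. At time $3\ell$ we have $|Z-Z'|\le\delta$. We bring this difference linearly to zero in unit time, with $|\phi|\le4\Lambda\delta\le1$.

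Now $Z_T'=Z_T$. By Girsanov's theorem, the relative entropy $\mathcal H$ of $Q_T(z,\cdot)$ with respect to $Q_T(z',\cdot)$ is at most $\frac\beta4\big((2L+\sqrt m)^2+(1+L\sqrt m)^2+1\big)$. We conclude with the Bretagnolle--Huber inequality $\nu(A)+\nu'(A^c)\ge\frac12e^{-\mathcal H(\nu|\nu')}$, see \cite[Lemma~2.6]{Tsy}.
\end{proof}

\subsection{The truncated Euler chain}\label{ss:euler}

Until the last step of the proof of Theorem~\ref{T1}, we assume that the temperature is low, in the sense that
\begin{equation}\label{eq:low}
\delta\ge e^{-10C_0\beta},\qquad\text{which implies}\qquad\eta\ge e^{-14C_0\beta}.
\end{equation}
Otherwise, direct simulation will be enough.

Fix a smooth $\chi:\IR\to[0,1]$, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$, with $|\chi'|\le2$. Set $\Pi(y)=\chi(|y|/\rho)\,y$ and $h=\delta^4$. Starting from $z_0=(x,y)$, consider the Euler scheme
\[
z_{j+1}=z_j+h\F(z_j)+\sqrt h\,g_j,\qquad0\le j<1/h,
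\]
where $g=(g_j^1,g_j^2)_j$ has density proportional to $e^{-\beta|g|^2/4}$. By an orthogonal change of variables we write $g=(\zeta,\omega)$, where $\zeta=\sqrt h\sum_jg^1_j\in\IR^m$ is the total noise received by $x$. Then $z_{1/h}=(x+\zeta+b,\,y^+)$, with $b=h\sum_j\F_1(z_j)$. We let $K(z_0,\cdot)$ be the law of
\begin{equation}\label{eq:step}
x'=x+\zeta+\chi(|\zeta|/R)\,b,\qquad y'=\Pi(y^+).
\end{equation}
This is a Markov kernel on $E$. We set $P=K^T$.

\begin{lem}\label{L:euler}
If $z,z'\in E$, $|z-z'|\le\delta^{3/2}$ and $1\le k\le6\ell$, then $K^k(z,\cdot)\approx Q_k(z',\cdot)$. Moreover $\mu_\F(|y|>\rho)\le\eta$.
\end{lem}

\begin{proof}
Consider the event that, up to time $6\ell$, the noise $\sqrt{2/\beta}\,W$ oscillates by at most $\delta^{-1/20}$ on each interval $[k,k+1]$, and by at most $\sqrt h\,\delta^{-1/20}$ on each interval $[jh,(j+1)h]$. Its complement has probability at most $C\ell nh^{-1}\exp(-c\delta^{-1/10}/n)\le\eta$. Since $h\le\Lambda^{-2}$, we have
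\begin{equation}\label{eq:contr}
\|I+h\nabla_y\F_2\|\le e^{-h\kappa/2}.
\end{equation}
Subtracting the noise from $Y$, we obtain on this event, for both the diffusion and the Euler scheme,
\begin{equation}\label{eq:Y}
|Y_t|\le e^{-\kappa(t-k)/2}|Y_k|+C\Lambda\delta^{-1/20},\qquad t\in[k,k+1].
\end{equation}
Hence $|Y_t|\le3\rho$ at all times, and $|Y_k|\le\rho$ at positive integer times. Also, by \eqref{eq:low},
\[
6\ell\,\IP(|\zeta|>R)\le\delta^{-1}2^{m/2}e^{-\beta R^2/8}\le\eta .
\]
So the truncations in \eqref{eq:step} are inactive, except with probability $2\eta$.

Next, take two It\^o processes with the same starting point and the noise coefficient of \eqref{eq:sde}. Suppose that their drifts, seen as functionals of the path, differ by at most $\delta^{5/4}$ on $[0,6\ell]$, except with probability $\eta$ under either law. Stop them when this bound fails. By Girsanov's theorem, the stopped log-likelihood ratio is a continuous martingale with bracket at most $3\beta\ell\delta^{5/2}$, plus half this bracket. It exceeds $\delta$ with probability at most $\exp(-c\delta^{-1/2}/(\beta\ell))\le\eta$. The two path laws are therefore related by $\approx$.

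This applies to the diffusion and the interpolated Euler scheme started at $z$, whose drifts differ by at most $C\Lambda(h\Lambda\rho+\sqrt h\,\delta^{-1/20})$ on the event above. It also applies to the diffusion started at $z$ and to $Z'_t+(1-t)_+(z-z')$, where $Z'$ is the diffusion started at $z'$: here the drifts differ by at most $4\Lambda\delta^{3/2}$. The first claim follows.

Finally, consider the stationary diffusion. Except with probability $\eta$, the noise oscillates by at most $j\delta^{-1/20}$ on $[-j,1-j]$ for every $j\geq1$. Iterating the corresponding version of \eqref{eq:Y} gives $|Y_0|\le C\Lambda\delta^{-1/20}\le\rho$.
\end{proof}

Lemmas~\ref{L:overlap} and~\ref{L:euler} give $P(z,A)+P(z',A^c)\ge\frac14e^{-C_0\beta}\geq\alpha$, that is,
\begin{equation}\label{eq:doeblin}
\|P(z,\cdot)-P(z',\cdot)\|_{TV}\le1-\alpha\qquad\text{for all }z,z'\in E .
\end{equation}
We denote by $\pi$ the unique invariant probability measure of $P$.

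\section{The free energy of a trajectory}\label{s:path}

In this section and the next, $Z_k=(X_k,Y_k)$ is the chain \eqref{eq:step}, with $X_k$ lifted to $\IR^m$. We write $X_{[i,j]}=(X_i,\dots,X_j)$. Section~\ref{ss:cond} describes the law of $X_{[0,J]}$ for $J\le6\ell$, and Section~\ref{ss:crit} shows how to integrate against it.

\subsection{Conditional measures and loss of memory}\label{ss:cond}

\begin{prop}\label{P:path}
Let $\theta$ be small enough in terms of $m$, $\lambda$ and $R$. Given $Z_0=(x_0,y)$, the density of $X_{[1,J]}$ is $(\beta/4\pi)^{mJ/2}e^{-\beta S_y(x)}$, where $x=(x_0,\dots,x_J)$ and
\[
S_y(x)=\frac14\sum_{k=1}^J|x_k-x_{k-1}|^2+\Phi(x,y).
\]
The function $\Phi$ is $\mathcal C^2$, with $|\Phi|\le J$, $|\partial_{x_k}\Phi|\le1$, $|\nabla_y\Phi|\le1$ and
\begin{equation}\label{eq:decay}
|\partial_{x_k}\Phi(x,y)-\partial_{x_k}\Phi(x',y')|\le\frac{D_k}{100},\qquad D_k:=\lambda^{-2k}|y-y'|+\sum_{j=0}^J\lambda^{-2|k-j|}|x_j-x'_j| .
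\end{equation}
In particular $\|\nabla^2S_y\|\le3$. Moreover, the conditional laws of $Y_J$ given $X_{[0,J]}=x$, for two initial values $y$ and $y'$, can be coupled at distance at most $C_\lambda\lambda^{-2J}|y-y'|$ almost surely, where $C_\lambda$ depends only on $\lambda$.
\end{prop}

\begin{proof}
\textbf{Step 1: one transition.} By \eqref{eq:scaled} and \eqref{eq:contr}, $\|I+h\nabla\F\|\le1+2h\theta$. Also $\sqrt h\sum_j|g_j|\le|g|$. Differentiating the Euler recursion, we find that the first derivative of $z_j$ with respect to $(z_0,g)$ is bounded by $C$. Its second and third derivatives solve the same linear recursion with sources of size $Ch\theta$, so they are bounded by $C\theta$. Hence $b$ is bounded by $C\theta$ in $\mathcal C^3$. The $y$-component of the linearized recursion gives $\|\nabla_yy^+\|\le e^{-\kappa/2}+C\theta\le C\theta$.

It follows that $\zeta\mapsto x'-x$ is a diffeomorphism of $\IR^m$. Its inverse is $\zeta=x'-x+\tilde b(x,x',y,\omega)$, where $\tilde b$ is bounded by $C\theta$ in $\mathcal C^3$ and vanishes for $|x'-x|\ge2R+1$. Thus $(x'-x,\omega)$ has density $e^{-\beta u}$ with respect to the law of $(\zeta,\omega)$, where
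\[
u(x,x',y,\omega)=\tfrac12(x'-x)\cdot\tilde b+\tfrac14|\tilde b|^2-\beta^{-1}\ln\det(I+\nabla_{x'}\tilde b).
\]
Write $y'=v(x,x',y,\omega)$. Since $\|\nabla\Pi\|\le C$ and $\|\nabla^2\Pi\|\le C/\rho\le C\theta$, we get, with $\gamma=CmR\theta$,
\[
|u|,\ |\nabla u|,\ \|\nabla^2u\|,\ \|\nabla_yv\|,\ \|\nabla^2v\|\le\gamma,\qquad\|\nabla v\|\le C .
\]

\textbf{Step 2: several transitions.} Let now $\omega=(\omega_1,\dots,\omega_J)$. Define $y_0=y$, $\mathbf a_k=(x_{k-1},x_k,y_{k-1},\omega_k)$, $y_k=v(\mathbf a_k)$ and $U(x,y,\omega)=\sum_{k=1}^Ju(\mathbf a_k)$. The formula for the density holds with
\[
\Phi(x,y)=-\beta^{-1}\ln\IE\big[e^{-\beta U(x,y,\omega)}\big],
\]
the expectation being Gaussian. The conditional law of $\omega$ given $X_{[0,J]}=x$ is
\[
\mathsf m_{x,y}(\dd\omega)\propto e^{-\beta(|\omega|^2/4+U(x,y,\omega))}\dd\omega,\qquad\text{and}\qquad\nabla\Phi=\int\nabla_{x,y}U\,\dd\mathsf m_{x,y}.
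\]

Let $\partial_j$ be the derivative in $(x_j,\omega_j)$ for $j\geq1$, and in $(x_0,y)$ for $j=0$. Assume $\gamma\le\lambda^{-3}$. By induction on $k$, the derivatives $\partial_jy_k$ and $\partial_j\mathbf a_k$ vanish for $k<j$, and
\begin{equation}\label{eq:dy}
\|\partial_jy_k\|+\|\partial_j\mathbf a_k\|\le C_\lambda\lambda^{-3(k-j)}\qquad\text{for }k\geq j.
\end{equation}
For $i\le j\le k$, we have $\partial_i\partial_jy_k=\nabla_yv\,\partial_i\partial_jy_{k-1}+\nabla^2v[\partial_i\mathbf a_k,\partial_j\mathbf a_k]$. This gives $\|\partial_i\partial_jy_k\|\le C_\lambda\gamma\lambda^{-3(j-i)}2^{j-k}$. Summing over $k$, and taking $\theta$ so small that $C_\lambda\gamma\le10^{-3}$, we obtain
\begin{equation}\label{eq:U}
|U|\le J,\qquad|\partial_jU|\le1,\qquad\|\partial_i\partial_jU\|\le10^{-3}\lambda^{-3|i-j|}.
\end{equation}
The bounds on $\Phi$ and on its first derivatives follow. Besides, for $t\in[0,1]$, the Hessian in $\omega$ of $|\omega|^2/4+tU$ lies between $I/4$ and $I$.

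\textbf{Step 3: coupling.} Let $(x,y)\ne(x',y')$. Run the Langevin dynamics $\dd\omega=-(\omega/2+\nabla_\omega U)\dd t+\sqrt{2/\beta}\,\dd B$ for these two values of the parameters, with the same initial condition and the same noise. The difference $\omega-\omega'$ is $\mathcal C^1$ in time. Note that $D_j\le\lambda^{2|j-k|}D_k$. As long as $|\omega_j-\omega_j'|\le D_j$ for all $j$, \eqref{eq:U} gives
\begin{equation}\label{eq:coupl}
|\partial_kU(x,y,\omega)-\partial_kU(x',y',\omega')|\le10^{-3}\sum_j\lambda^{-3|k-j|}\,2D_j\le\frac{D_k}{100}.
\end{equation}
At a first time when $|\omega_k-\omega'_k|=D_k$ for some $k$, the derivative of this distance would be at most $-D_k/2+D_k/100<0$. So there is no such time. Letting time go to infinity, we obtain a coupling of $\mathsf m_{x,y}$ and $\mathsf m_{x',y'}$ under which $|\omega_k-\omega_k'|\le D_k$ for all $k$. Averaging \eqref{eq:coupl} yields \eqref{eq:decay}, and hence $\|\nabla^2_x\Phi\|\le3/100$. When $x=x'$, \eqref{eq:dy} gives $|y_J-y_J'|\le C_\lambda D_J$, which is the last claim.
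\end{proof}

We call \emph{window} an element $w$ of $(\IR^m)^{\ell+1}$. Let $\Xi_w$ be the law of $Z_\ell$ in $E$, given $X_{[0,\ell]}=w$ and $Y_0=0$. It is unchanged when $w$ is replaced by $w+e$, where $e\in\IL$ is added to all the components.

\begin{lem}[Loss of memory]\label{L:memory}
Start the chain anywhere in $E$, let $J\geq\ell$, condition on $X_{[0,J]}$, and set $w=X_{[J-\ell,J]}$. Then the law of $Z_{J+1}$ is $\approx\Xi_wK$. The density of any finite family of later values of $X$ is within a factor $e^{\pm\delta}$ of the one obtained by restarting from $\Xi_w$ at time $J$.
\end{lem}

\begin{proof}
Condition also on $Y_{J-\ell}$, whose norm is at most $2\rho$. By the Markov property and Proposition~\ref{P:path}, the law of $Z_J$ can be coupled with $\Xi_w$ at distance at most $C_\lambda\rho\delta^2\le\delta^{3/2}$, with the same $x$-component. The first claim follows from Lemma~\ref{L:euler}. The second one follows from $|\nabla_y\Phi|\le1$ and $\beta\delta^{3/2}\le\delta$.
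\end{proof}

\begin{lem}[Thermodynamic integration]\label{L:TI}
At polynomial cost, one can sample $\Xi_w$ up to $\delta$ in total variation. One can also estimate $S_y(x)$ and $\nabla S_y(x)$ up to $\delta^2$, with failure probability at most $e^{-1/\delta}$.
\end{lem}

\begin{proof}
We use the following result \cite{Dal,DM}. If a function $\mathcal V$ on $\IR^q$ has its Hessian between $I/4$ and $I$, the unadjusted Langevin algorithm samples $e^{-\beta\mathcal V}$ up to $\varepsilon'$ in total variation, at a cost polynomial in $q$, $\beta$, $|\nabla\mathcal V(0)|$ and $1/\varepsilon'$. We apply it to the measures $\mathsf m^t\propto e^{-\beta(|\omega|^2/4+tU)}$, in dimension $q\le6\ell n/h$.

The function $U$ and its gradient can be evaluated to any polynomial accuracy at polynomial cost. Indeed $\tilde b$ is the fixed point of a contraction, and the bounds of Steps 1 and 2 control finite differences. Since the transitions of the algorithm are Gaussian, a small enough polynomial error on the gradient changes the law of its output by at most $\varepsilon'$. Taking $t=1$ and computing $y_\ell$ gives a sample of $\Xi_w$, up to an error on $y_\ell$ that can be made smaller than $\delta^{3/2}$. (This error comes from the fixed point. By Lemma~\ref{L:euler} it amounts to $O(\delta)$ in total variation after one step of $K$, which is the only way the sample is used, and the statement is to be understood in this sense.)

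Finally, $\Phi=\int_0^1\int U\dd\mathsf m^t\,\dd t$ and $\nabla_x\Phi=\int\nabla_xU\dd\mathsf m^1$ are averages of quantities bounded by $6\ell$. We take $\varepsilon'=\delta^3$ and use Hoeffding's inequality.
\end{proof}

\subsection{Nearly critical trajectories}\label{ss:crit}

Let $s$ be the power of two in $(\beta^{-1/2}/2,\beta^{-1/2}]$, let $B$ be the power of two in $[\ell^5,2\ell^5)$, and set
\[
r^2=8\ell(6m+\ln\lambda)/\beta .
\]

\begin{lem}\label{L:gibbs}
Let $f\propto e^{-\beta S}$ be a probability density on $\IR^q$, with $\|\nabla^2S\|\le3$ and $q\le6m\ell$.
\begin{itemize}
\item[(i)] One has $\int e^{\beta|\nabla S|^2/8}f\le2^q$. In particular $|\nabla S|\le r$ with probability at least $1-\delta$.
\item[(ii)] For all $x$, $f(x)$ is at most $(2/s)^q$ times the mass of the cube of side $s$ centered at $x$.
\end{itemize}
\end{lem}

\begin{proof}
The map $x\mapsto x-\nabla S(x)/6$ is a diffeomorphism with Jacobian at least $2^{-q}$, and it decreases $S$ by at least $|\nabla S|^2/8$. A change of variables gives (i). For (ii), integrate $f(x+v)\ge f(x)e^{-\beta\nabla S(x)\cdot v-3\beta|v|^2/2}$ over the cube. By Jensen's inequality, the mean of $f$ on the cube is at least $e^{-q/8}f(x)$.
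\end{proof}

Let $I=\{i_-,\dots,i_+\}\subset\{0,\dots,J\}$, with $2\ell\le|I|\le6\ell$, and $I^\circ=I\setminus\{i_-,i_+\}$. We fix $y$ and $(x_k)_{k\notin I}$, and view $S=S_y$ as a function of $x_I$. For $0<k<J$,
\begin{equation}\label{eq:EL}
-2\partial_{x_k}S=x_{k+1}-2x_k+x_{k-1}-2\partial_{x_k}\Phi .
\end{equation}
The second differences of $x$ are thus bounded by $2+2|\partial_{x_k}S|$. If $I\subset\{1,\dots,J-1\}$ and the two neighbours $x_{i_--1},x_{i_++1}$ have norm at most $2\ell^2$, the discrete maximum principle gives
\begin{equation}\label{eq:apriori}
\max_{k\in I}|x_k|\le15\ell^2(1+|\nabla_IS|),\qquad\text{which is at most }\ell^3\text{ when }|\nabla_IS|\le r .
\end{equation}

The next lemma says that, in spite of the memory, a trajectory is determined by two consecutive points and by its residuals in \eqref{eq:EL}. Fix $k_0\in I^\circ$, and let
\[
\Psi(x_I)=\big(x_{k_0},\,x_{k_0+1},\,(-2\partial_{x_k}S)_{k\in I^\circ}\big).
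\]
We use the norm $\max_k\lambda^{-|k-k_0|}|x_k|$ on trajectories. On the image we use the same weights for the residuals, and the weight $1$ for the first two components.

\begin{lem}\label{L:shoot}
The map $\Psi$ is a diffeomorphism, $\Psi^{-1}$ is $8$-Lipschitz for these norms, and $|\det\nabla\Psi|\ge2^{-m|I|}$.
\end{lem}

\begin{proof}
Let $\Psi_0$ be the linear map obtained when $\Phi=0$. It is inverted by summing the second differences outwards from $k_0$, so that $|\det\Psi_0|=1$. If $(r_j)$ are these second differences, then
\[
|x_k|\le(1+|k-k_0|)(|x_{k_0}|+|x_{k_0+1}|)+\sum_{j\text{ between }k_0\text{ and }k}|k-j|\,|r_j| ,
\]
whence $\|\Psi_0^{-1}\|\le4$. By \eqref{eq:decay}, $\Psi-\Psi_0$ is $\frac6{100}$-Lipschitz. Thus $\Psi_0^{-1}\Psi$ is the identity plus a $\frac12$-Lipschitz map. It is a diffeomorphism with a $2$-Lipschitz inverse, and all the eigenvalues of its derivative have modulus at least $\frac12$.
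\end{proof}

\begin{prop}\label{P:cover}
The following can be done at polynomial cost, with failure probability at most $\exp(-\delta^{-1/2})$.
\begin{itemize}
\item[(i)] Cover $\mathcal C=\{x_I\in[-B,B]^{m|I|}:\ |\nabla_{I^\circ}S|\le r\}$ by at most $6^{-6m\ell}M_0$ dyadic cubes of side $s$.
\item[(ii)] Under the conditions of \eqref{eq:apriori}, compute $\int e^{-\beta S}\dd x_I$ up to a factor $1+O(\delta)$.
\end{itemize}
\end{prop}

\begin{proof}
(i) Set $q=m|I|$ and $q^\circ=q-2m\ge m\ell$. Start from the box $[-B,B]^q$. At each stage, split every remaining cube into its $2^q$ children, of side $s'$. Keep a child if the estimate of $|\nabla_{I^\circ}S|$ at its center, given by Lemma~\ref{L:TI}, is at most $r+2s'\sqrt q$. Stop when $s'=s$.

Assume that all the estimates are accurate. Since $\nabla S$ is $3$-Lipschitz, every cube which meets $\mathcal C$ is kept. On every cube which is kept,
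\[
|\nabla_{I^\circ}S|\le r+4s'\sqrt q\le Cs'\sqrt{q^\circ\ln\lambda}.
\]
A ball of radius $t\sqrt{q^\circ}$ in $\IR^{q^\circ}$ has volume at most $(Ct)^{q^\circ}$. By Lemma~\ref{L:shoot}, the total volume of the cubes which are kept is thus at most $2^q(2B)^{2m}(Cs'\sqrt{\ln\lambda})^{q^\circ}$. Their number is at most
\[
(4B)^{2m}\beta^m(C_1\ln\lambda)^{6m\ell},
\]
with $C_1$ numerical. We choose $\lambda$ such that $(6C_1\ln\lambda)^{6m}\le\lambda^{1/10}$. The number of cubes is then at most $6^{-6m\ell}M_0$ at every stage. Hence at most $M_0$ cubes are tested per stage, and the cost is polynomial. If this number is exceeded, the algorithm stops and declares failure.

(ii) Let $G$ be the union of the cubes, and $f\propto e^{-\beta S}$ the normalized density of $x_I$. By Lemma~\ref{L:gibbs} and \eqref{eq:apriori}, $\int_Gf\geq1-\delta$ and $|G|f\le M_0$. Draw $\delta^{-3}$ uniform points in $G$. By Hoeffding's inequality, the empirical mean of $|G|f$ is within $\delta$ of $\int_Gf$, except with probability $2\exp(-2\delta^{-3/4})$. The empirical mean of $|G|e^{-\beta S}$, with $S$ estimated by Lemma~\ref{L:TI}, is therefore the required approximation.
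\end{proof}

\section{Computation of the steady state}\label{s:steady}

We approximate $P$ by a kernel of finite rank in Section~\ref{ss:rank}, study the stability of its invariant measure in Section~\ref{ss:stab}, and conclude in Section~\ref{ss:proofT1}.

\subsection{An approximation of polynomial rank}\label{ss:rank}

For $z\in E$, lifted so that $x_0\in[0,\ell_0]^m$, denote by $p_z(w)$, $p_z'(w')$ and $p_z(w,w')$ the densities of $X_{[\ell,2\ell]}$, of $X_{[3\ell,4\ell]}$ and of the pair. Set $\nu_w=\Xi_wK^{2\ell+1}$ and $M=\delta^{-3}$.

\begin{prop}\label{P:rank}
At polynomial cost, one can construct windows $w_1,\dots,w_M$ and a number $a>0$ such that the following holds with probability at least $1-\delta$. For all $z\in E$, the coefficients $a_i(z)=a\sum_{e\in\IL}p_z(w_i+e)$ satisfy
\[
P(z,\cdot)\approx\sum_{i=1}^Ma_i(z)\,\nu_{w_i},\qquad\sum_{i=1}^Ma_i(z)=1+O(\delta),\qquad a_i(z)\le\frac{M_0}M .
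\]
\end{prop}

\begin{proof}
\textbf{Step 1: the nodes.} Apply Proposition~\ref{P:cover}(i) with $J=4\ell$, $y=0$ and all the indices $\{0,\dots,4\ell\}$ free. Project the cubes on the coordinates $x_{[\ell,2\ell]}$, add all the adjacent cubes, and reduce modulo $\IL$. Let $G$ be the resulting set and $q=m(\ell+1)$. Since $s$ divides $\ell_0$, the set $G$ is a union of at most $3^q6^{-6m\ell}M_0\le2^{-q}M_0$ cubes of side $s$. We draw $w_1,\dots,w_M$ independently and uniformly in $G$, and set $a=|G|/M$.

Let
\[
f_{z,w'}(w)=\sum_{e\in\IL}p_z(w+e,w')/p_z'(w')
\]
be the conditional density, modulo $\IL$, of the first window given the second one. The cubes of side $s$ centered at the points $w+e$ are disjoint. So Lemma~\ref{L:gibbs}(ii) bounds by $(2/s)^q$ the density of the first window modulo $\IL$, given \emph{all} the other $X_k$. Averaging gives
\begin{equation}\label{eq:fbound}
|G|\,f_{z,w'}\le M_0\qquad\text{and}\qquad a_i(z)\le M_0/M .
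\end{equation}

\textbf{Step 2: one set serves for all conditionings.} Let $\mathcal W=\{w':\max_k|w'_k|\le\ell^2\}$. We claim that
\begin{equation}\label{eq:mass}
\int_Gf_{z,w'}\ge1-\delta\qquad\text{for all }z\in E,\ w'\in\mathcal W .
\end{equation}
Let $z=(x_0,y)$ and $I=\{1,\dots,3\ell-1\}$. With conditional probability at least $1-\delta$, we have $|\nabla_IS_y(x)|\le r$. Take such a trajectory $x$. By \eqref{eq:apriori}, all its points have norm at most $\ell^3$.

Let $\Psi$ be the map of Lemma~\ref{L:shoot} for $S_0$, with all indices free and $k_0=3\ell/2$. Define $\tilde x$ by requiring that $\Psi(\tilde x)$ consists of the two points $x_{k_0},x_{k_0+1}$, of the residuals $-2\partial_{x_k}S_y(x)$ for $k<3\ell$, and of zero residuals for $k\ge3\ell$. By \eqref{eq:EL}, the second differences of $\tilde x$ are at most $2r+2\le\ell$, so that $|\tilde x_k|\le C\ell^4\le B$. Hence $\tilde x$ belongs to the set $\mathcal C$ covered in Step 1.

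The $k$-th residual of $\Psi(x)-\Psi(\tilde x)$ is at most $\rho\lambda^{-2k}$ for $k<3\ell$, by \eqref{eq:decay}. It is at most $5\ell^3\le\rho$ for $k\ge3\ell$. The weighted norm of this difference is thus at most $\rho\lambda^{-3\ell/2}$. By Lemma~\ref{L:shoot},
\[
|x_k-\tilde x_k|\le8\rho\lambda^{-\ell}\le s\qquad\text{for }\ell\le k\le2\ell .
\]
So $x_{[\ell,2\ell]}\in G$, and \eqref{eq:mass} is proved.

\textbf{Step 3: uniform quadrature.} For a fixed parameter $t=(z,w')$ with $w'\in\mathcal W$, the bounds \eqref{eq:fbound}, \eqref{eq:mass} and Hoeffding's inequality give
\begin{equation}\label{eq:quad}
a\sum_{i=1}^Mf_t(w_i)=1+O(\delta),
\end{equation}
except with probability $2\exp(-2\delta^{-3/4})$. Let us make this uniform in $t$. The logarithmic derivative in $t$ of the conditional density of $x_I$ is $-\beta(\nabla_tS-\IE\nabla_tS)$, and
\[
|\nabla_tS|\le C(\ell^3+|x_1|+|x_{3\ell-1}|).
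\]
The right-hand side does not involve $x_{[\ell,2\ell]}$. Its expectation is at most $C\ell^3$, by \eqref{eq:apriori} and Lemma~\ref{L:gibbs}(i). Using again the bound on the density given all the other $X_k$, we get $|G|\,|\nabla_tf_t(w)|\le C\beta\ell^3M_0\le\delta^{-1}$. The parameters form a convex set, which has a $\delta^2$-net of cardinality at most $\exp(\delta^{-1/2})$. By a union bound, \eqref{eq:quad} holds for all $t$ at once, except with probability $\delta/2$.

\textbf{Step 4: conclusion.} By \eqref{eq:step}, $X_k-X_0$ is a Gaussian random walk up to an error $O(k)$. Hence, by \eqref{eq:low},
\[
p'_z(\mathcal W^c)\le Cm\ell e^{-c\beta\ell^3/m}\le\eta/M_0 .
\]
Using \eqref{eq:quad} on $\mathcal W$ and \eqref{eq:fbound} outside, we obtain
\[
p'_z(w')\,\dd w'\approx a\sum_i\sum_{e\in\IL}p_z(w_i+e,w')\,\dd w' .
\]
Comparing total masses gives $\sum_ia_i(z)=1+O(\delta)$. Now apply the kernel $w'\mapsto\Xi_{w'}K$ to both sides, and use Lemma~\ref{L:memory} three times. First, the left-hand side becomes $\approx P(z,\cdot)$. Second, $p_z(w,w')=e^{O(\delta)}p_z(w)\bar p(w,w')$, where $\bar p(w,\cdot)$ is the density of $X_{[2\ell,3\ell]}$ given $X_{[0,\ell]}=w$ and $Y_0=0$. Third, $\int\bar p(w,w')\,\Xi_{w'}K\,\dd w'\approx\nu_w$. So the right-hand side becomes $\approx\sum_ia_i(z)\nu_{w_i}$.
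\end{proof}

In particular, with $\nu=M^{-1}\sum_i\nu_{w_i}$, we have
\begin{equation}\label{eq:spread}
P(z,A)\le\tfrac14+2M_0\,\nu(A)\qquad\text{for all }z\in E\text{ and all }A .
\end{equation}

\subsection{Stability of the invariant measure}\label{ss:stab}

A direct perturbation argument based on \eqref{eq:doeblin} loses the exponential factor $1/\alpha$. Thanks to \eqref{eq:spread}, this factor can be replaced by $M_0\ln(2/\alpha)$.

\begin{prop}\label{P:stab}
Let $\Gamma$ be a probability measure on $E\times E$ whose two marginals are equal to $\pi'$, and such that $\Gamma\approx\pi'(\dd z)P(z,\dd z')$. Then, for all measurable $f:E\to[0,1]$,
\[
|\pi'f-\pi f|\le C\delta M_0\ln(2/\alpha)\,(\pi f+\alpha)\le\sqrt\delta\,(\pi f+\alpha).
\]
\end{prop}

\begin{proof}
Let $\varphi=\sum_{k\ge0}(P^kf-\pi f)$. Then $\varphi-P\varphi=f-\pi f$, and the oscillation of $\varphi$ is at most $1/\alpha$ by \eqref{eq:doeblin}. Let $\IE$ be the expectation under $\pi'(\dd z)P(z,\dd z')$, and write $\varphi_0=\varphi(z)$, $\varphi_1=\varphi(z')$. For a $1$-Lipschitz function $\psi$, the integral of $\psi(\varphi_1)-\psi(\varphi_0)$ under $\Gamma$ vanishes. Since $\eta/\alpha=\alpha\delta$, it follows that
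\begin{equation}\label{eq:err}
\big|\IE[\psi(\varphi_1)-\psi(\varphi_0)]\big|\le\mathcal E:=C\delta\big(\IE|\varphi_1-\varphi_0|+\alpha\big).
\end{equation}
Taking for $\psi$ the identity gives $|\pi'f-\pi f|\le\mathcal E$. It remains to bound $\IE|\varphi_1-\varphi_0|$.

\textbf{Step 1: overshoots.} For $t\in\IR$, let $O_t=|\varphi_1-t|$ if exactly one of $\varphi_0,\varphi_1$ exceeds $t$, and $O_t=0$ otherwise. Then
\[
(\varphi_1-t)_+-(\varphi_0-t)_+=\mathbf 1_{\varphi_0>t}\,(\varphi_1-\varphi_0)+O_t .
\]
The first term on the right has expectation $-\IE[\mathbf 1_{\varphi_0>t}(f(z)-\pi f)]\ge-\pi'f$. By \eqref{eq:err},
\begin{equation}\label{eq:over}
\IE O_t\le\pi'f+\mathcal E\le\pi f+2\mathcal E .
\end{equation}

\textbf{Step 2: levels.} Choose at most $8M_0$ quantiles $t_j$ of the law of $\varphi$ under $\nu$, so that each component of $\IR\setminus\{t_j\}_j$ has mass at most $1/(8M_0)$. Let $\mathcal T$ consist of the points $t_j$ and $t_j\pm2^i\alpha$, for $0\le i\le1+\log_2(\alpha^{-2})$. Then $|\mathcal T|\le CM_0\ln(2/\alpha)$. Set $O=\sum_{t\in\mathcal T}O_t$ and $D=\min_j|\varphi_0-t_j|\le1/\alpha$.

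Strictly on each side of $\varphi_0$, there is a point of $\mathcal T$ at distance at most $D+\alpha$. Therefore
\[
|\varphi_1-\varphi_0|\le O+D+\alpha .
\]
Suppose that $D>2\alpha$. By \eqref{eq:spread}, with conditional probability at least $1/2$, $\varphi_1$ lies outside the component which contains $\varphi_0$. On this event, consider the endpoint of the component on the side of $\varphi_1$. There is a point of $\mathcal T$ inside the component, whose distance to this endpoint is in $(D/4,D/2]$. It lies between $\varphi_0$ and $\varphi_1$, so that $O\ge D/4$. Hence $\IE D\le2\alpha+8\IE O$.

\textbf{Step 3.} By Step 2 and \eqref{eq:over}, $\IE|\varphi_1-\varphi_0|\le9|\mathcal T|(\pi f+2\mathcal E)+3\alpha$. Thus $\mathcal E\le C\delta|\mathcal T|(\pi f+\alpha+\mathcal E)$. Since $\delta|\mathcal T|\le\delta^{3/4}$, the last term can be absorbed in the left-hand side.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{ss:proofT1}

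\begin{proof}
\textbf{Step 1: the algorithm.} Construct the windows of Proposition~\ref{P:rank}, and write $\nu_i=\nu_{w_i}$. The matrix $\mathsf A_{ij}=\int a_j\,\dd\nu_i$ is positive, and its rows sum to $1+O(\delta)$. By the Markov property and Proposition~\ref{P:path},
\[
\mathsf A_{ij}=a\Big(\frac\beta{4\pi}\Big)^{m(4\ell+1)/2}e^{\beta S_0(w_i)}\sum_{e\in\IL}\int e^{-\beta S_0(w_i,\,x_I,\,w_j+e)}\,\dd x_I,\qquad I=\{\ell+1,\dots,4\ell\}.
\]
Translate $w_i$ so that its last point is in $[0,\ell_0]^m$, and let $d_e$ be the distance from this point to the first point of $w_j+e$. Since $|\Phi|\le6\ell$, the term of index $e$ is proportional to $\exp\big(-\beta d_e^2/(12\ell+4)+O(\beta\ell)\big)$. Since $\min_ed_e\le\ell_0\sqrt m$, the terms with $d_e>\ell^2$ form a fraction at most $\delta$ of the sum. There are at most $(3\ell^2)^m$ other terms, and Proposition~\ref{P:cover}(ii) computes each of them.

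After normalizing the rows, we obtain a stochastic matrix $\hat{\mathsf A}$ such that $c_{ij}:=\hat{\mathsf A}_{ij}/\mathsf A_{ij}=1+O(\delta)$. We compute its invariant probability vector $\mathsf p$ by Gaussian elimination, and set
\[
\hat\pi=\sum_i\mathsf p_i\nu_i .
\]
The cost is polynomial, and the total failure probability is $O(\delta)$. From now on we assume that no failure occurs.

\textbf{Step 2: comparison with $\mu_\F$.} Define
\[
\tilde\nu_i(\dd z)=\sum_jc_{ij}a_j(z)\,\nu_i(\dd z),\qquad\Gamma(\dd z,\dd z')=\sum_{i,j}\mathsf p_i\,c_{ij}\,a_j(z)\,\nu_i(\dd z)\,\tilde\nu_j(\dd z').
\]
Each $\tilde\nu_i$ has mass $\sum_j\hat{\mathsf A}_{ij}=1$, and $\tilde\nu_i=(1+O(\delta))\nu_i$. Since $\mathsf p\hat{\mathsf A}=\mathsf p$, both marginals of $\Gamma$ are equal to $\tilde\pi=\sum_i\mathsf p_i\tilde\nu_i=(1+O(\delta))\hat\pi$. By Proposition~\ref{P:rank}, $\Gamma\approx\tilde\pi(\dd z)P(z,\dd z')$. So Proposition~\ref{P:stab} applies to $\tilde\pi$.

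It also applies to the image $\mu'$ of $\mu_\F$ by $\iota(x,y)=(x,\Pi(y))$. Indeed, take for $\Gamma$ the law of the images by $\iota$ of the stationary diffusion at times $0$ and $T$. Lemma~\ref{L:euler} gives $\Gamma\approx\mu'(\dd z)P(z,\dd z')$ and $\|\mu'-\mu_\F\|_{TV}\le\eta$. Comparing both measures with $\pi$, we conclude that
\begin{equation}\label{eq:final}
|\hat\pi(A)-\mu_\F(A)|\le C\sqrt\delta\,\big(\mu_\F(A)+\alpha\big)\qquad\text{for all measurable }A .
\end{equation}

\textbf{Step 3: the outputs.} Draw $i$ with law $\mathsf p$, sample $\Xi_{w_i}$ by Lemma~\ref{L:TI}, and run $2\ell+1$ steps of the chain. By \eqref{eq:final}, the law of the result is within $C\sqrt\delta\le\varepsilon$ of $\mu_\F$. This proves (i).

Let $\hat\varrho$ be the density of the $x$-marginal of $\hat\pi$. It can be computed at any point, up to a factor $1+O(\delta)$, as in Step 1 with $I=\{\ell+1,\dots,3\ell\}$. It is a mixture of one-step densities, which are proportional to $\sum_e\exp(-\beta|x+e-x_0|^2/4-\beta\Phi)$ with $|\Phi|\le1$ and $|\partial_x\Phi|\le1$. Hence $\ln\hat\varrho$ is $C_*\beta$-Lipschitz.

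By Lemma~\ref{L:harnack}, we can partition the torus into equal cubes, of side of order $\varepsilon^2/(C_*\beta)$, on each of which $\ln\varrho$ and $\ln\hat\varrho$ oscillate by at most $\varepsilon/10$. There are at most $C_*N^2$ such cubes, and each has mass at least $\alpha/C_*$ under $\varrho$. By \eqref{eq:final}, the masses of a cube under $\varrho$ and $\hat\varrho$ agree up to a factor $1\pm C_*\sqrt\delta$. On each cube, we take for $\hat H$ the estimate of $-\beta^{-1}\ln\hat\varrho$ at its center. Undoing the change of scale, we get (ii).

\textbf{Step 4: high temperatures.} Suppose that \eqref{eq:low} fails. Then $\alpha\ge\delta^{1/8}$. We take $R=\infty$ in \eqref{eq:step}, so that Lemma~\ref{L:euler} and \eqref{eq:doeblin} remain valid. Since $\|\mu'P-\mu'\|_{TV}\le C\delta$, we get $\|\mu_\F-\pi\|_{TV}\le C\delta/\alpha\le C\delta^{7/8}$. By \eqref{eq:doeblin}, $\delta^{-1}$ steps of $P$ sample $\pi$ up to $\delta$, which proves (i). The histogram of $\delta^{-1}$ independent such samples gives the masses of all the cubes of Step 3 up to $\delta^{1/4}$, except with probability $\delta$. These masses are at least $\delta^{1/8}/C_*$, and (ii) follows.
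\end{proof}

\section{The lower bound}\label{s:lower}

In Section~\ref{ss:ratchet} we build a force whose steady state is decided by rare excursions of $Y$ in one direction. In Section~\ref{ss:proofT2} we show that this direction cannot be found. We return to the original variables, and the parameters of Section~\ref{ss:param} are no longer in use. Constants may now depend on everything except $\beta$. It is enough to treat $m=1$, since further coordinates can be given a zero force.

\subsection{A hidden ratchet}\label{ss:ratchet}

Let $V$ be a smooth even function on $\IT$, whose only critical points are $0$, $\pm\frac14$ and $\frac12$, with
\[
V(\pm\tfrac14)=0,\qquad V(0)=\Delta>0,\qquad V(\tfrac12)=2\Delta .
\]
We scale it so that its derivatives of orders $1$ to $4$ are at most $L/2$. Let $x(t)$ solve $\dot x=V'(x)$ with $x(0)=-\frac18$. It goes from $-\frac14$ to $0$ as $t$ runs over $\IR$. Set
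\[
w=x(1)-x(0)>0,\qquad a=\vartheta/4,\qquad\sigma=aw/8,\qquad\bar g=a\kappa\sigma,\qquad g(u)=\bar g\,\big(1-\chi(u/\sigma)\big).
\]
For a unit vector $v\in\IR^d$, and a constant $R_0\ge4\sigma$ chosen below, define
\begin{equation}\label{eq:hard}
\F^{\pm,v}(x,y)=\Big(-V'(x)\pm g(v\cdot y)\,\chi(|y|/R_0),\ -\kappa y\Big).
\end{equation}
Then $\|\nabla_y\F_1\|\le4\bar g/\sigma=\vartheta\kappa$. For $0\le j\le3$, the derivatives of order $j$ of the coupling term are at most $C\kappa\sigma^{1-j}$, with $C$ numerical. Since $\sigma$ does not depend on $\kappa$, there is $\kappa_1\le1$ such that, for $\kappa\le\kappa_1$, Assumption~\ref{A} holds with $\Lambda=1$, and $\bar g\le\Delta$.

\begin{prop}\label{P:ratchet}
There exist $R_0$ and $c_1>0$ such that, for all large $\beta$, for $d=\lceil\beta\rceil$ and for all $v$, the steady state of $\F^{+,v}$ gives mass at least $1-e^{-c_1\beta}$ to $\{x\in(0,\frac12)\}$. The same holds for $\F^{-,v}$ and $\{x\in(-\frac12,0)\}$.
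\end{prop}

\begin{proof}
The two cases are exchanged by $x\mapsto-x$, so we consider $\F^{+,v}$. Set $c_0=\kappa\sigma^2$.

\textbf{Step 1: a cheap crossing to the right.} As long as $|Y|\le R_0$, the pair $(X,v\cdot Y)$ solves an autonomous equation on $\IT\times\IR$, with Freidlin--Wentzell action
\[
\frac14\int\big(\dot x+V'(x)-g(u)\big)^2+(\dot u+\kappa u)^2\,\dd t .
\]
Take $x(t)$ as above, and $u(t)=2\sigma e^{-\kappa\,\mathrm{dist}(t,[0,1])}$. We have $\int V'(x)^2\dd t=\Delta$ and $\int V'(x)g(u)\dd t\ge\bar gw$. Moreover $g(u)$ vanishes outside an interval of length $1+2/\kappa$. The action of this path is thus at most
\[
\Delta-\bar gw+\tfrac14\bar g^2(1+2/\kappa)+2\kappa\sigma^2+\kappa^2\sigma^2\le\Delta-4c_0 .
\]
From any point with $|u|\le\sigma$, the noiseless flow converges to $(x_*,0)$, where $x_*$ is a critical point of $V$. If $x_*\neq-\frac14$, one can then cross $\frac14$ with an arbitrarily small action. If $x_*=-\frac14$, one first follows the path above. The Freidlin--Wentzell lower bound \cite[Chapters~3 and~5]{FW} states that a tube around a path of action $\mathcal I$ has probability at least $e^{-\beta(\mathcal I+o(1))}$, locally uniformly in the starting point. By compactness, there is therefore a time $t_0$ with the following property for large $\beta$. From any point with $|u|\le\sigma$, with probability at least $e^{-\beta(\Delta-3c_0)}$, the two-dimensional process hits $\{x=\frac14\}$ before time $t_0$, while keeping $|u|\le3\sigma$.

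\textbf{Step 2: the crossing occurs.} Run the stationary process up to time $t_*=e^{\beta(\Delta-2c_0)}$, and cut this time into intervals of length $t_0$. Let $Y^\perp$ be the component of $Y$ orthogonal to $v$. Call an interval good if $|v\cdot Y|\le\sigma$ at its beginning, and $|Y^\perp|\le R_0-3\sigma$ throughout.

The process $Y$ is a stationary Ornstein--Uhlenbeck process. On an interval, $\beta\sup|Y^\perp|^2$ is bounded by a sum of $d-1\le\beta$ independent variables, whose common law does not depend on $\beta$ and has an exponential moment. If $R_0$ is large enough, an interval is thus good except with probability $e^{-c\beta}$. By Markov's inequality, at least half of the intervals are good, except with probability $2e^{-c\beta}$.

Condition on $Z_0$ and on the whole path of $Y^\perp$, which are independent of the noises driving $X$ and $v\cdot Y$. By Step 1, on each good interval $X$ hits $\frac14$ with probability at least $e^{-\beta(\Delta-3c_0)}$, given the past. So $X$ hits $\frac14$ before $t_*$, except with probability $3e^{-c\beta}$.

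\textbf{Step 3: there is no return.} After this hitting time, the lift of $X$ stays between the solutions started at $\frac14$ with the same noise and the drifts $-V'$ and $-V'+\bar g$. These are one-dimensional gradient diffusions, with potentials $V$ and $V-\bar gx$. Each potential exceeds its value at $\frac14$ by at least $\Delta$ at both ends of $(0,\frac12)$. For $\varepsilon'$ small and $\beta$ large, the scale function shows that, from $\frac14\pm\varepsilon'$, such a diffusion leaves $(0,\frac12)$ before returning to $\frac14$ with probability at most $e^{-\beta(\Delta-c_0)}$. The expected number of passages from $\frac14$ to $\frac14\pm\varepsilon'$ in time $t_*$ is at most $Ct_*$. So $X$ stays in $(0,\frac12)$ for a time $t_*$, except with probability $Ce^{-c_0\beta}$. Hence $X_{t_*}\in(0,\frac12)$ up to an exponentially small probability, and we conclude by stationarity.
\end{proof}

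\subsection{Proof of Theorem \ref{T2}}\label{ss:proofT2}

\begin{proof}
Run the algorithm on the force $\F^0=(-V'(x),-\kappa y)$, and draw $v$ independently and uniformly on the unit sphere. The forces $\F^0$ and $\F^{\pm,v}$ coincide near a point $(x,y)$, unless $|y|\le2R_0$ and $v\cdot y\ge\sigma$. A spherical cap $\{v_1\ge t\}$ has measure at most $e^{-dt^2/2}$ \cite[Lemma~2.2]{Ball}. So each evaluation point falls in this region with probability at most $\exp(-\beta\sigma^2/(8R_0^2))$.

Take $c<\min\big(\sigma^2/(8R_0^2),c_1/3\big)$ and $\beta$ large. By a union bound and by averaging over $v$, there is a vector $v$ for which, with probability at least $9/10$ over its own randomness, the algorithm returns the same output for $\F^0$, $\F^{+,v}$ and $\F^{-,v}$.

(i) For the force $\F^0$, one of the two sets $\{x\in(0,\frac12)\}$ and $\{x\in(-\frac12,0)\}$ contains $\hat Z$ with probability at most $1/2$. For the corresponding force $\F^{\pm,v}$ this probability is at most $3/5$. By Proposition~\ref{P:ratchet}, the steady state gives this set a mass tending to $1$.

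(ii) Let $H_\pm$ be the two free energies. By Proposition~\ref{P:ratchet}, the integrals of $e^{-\beta H_+}$ and $e^{-\beta H_-}$ over $(0,\frac12)$ are respectively at least $1/2$ and at most $e^{-c_1\beta}$. Hence $\|H_+-H_-\|_\infty\ge c_1-\beta^{-1}\ln2>2c$. The output for $\F^0$ cannot be within $c$ of both. So for one of the two signs, the error is at least $c$ with probability at least $1/2-1/10$.
\end{proof}

\begin{rem}
The same construction works for any $\kappa>0$, with $\Lambda=1\vee\kappa$, provided $a$ is small and $\sigma=aw/(8+4\kappa)$. The bounds of Assumption~\ref{A} on $\F_1$ and on first derivatives are then still satisfied, and only those on higher derivatives are lost. Thus Theorem~\ref{T1} is false for forces which are merely Lipschitz, whatever the value of $\kappa_0$.
\end{rem}

\end{document}
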